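\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\title{Strong asymptotics for the quantization and\\ entropy coding of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the rate needed to quantize or to entropy code an $\R^d$-valued L\'evy process in $L^p[0,1]$. Only a moment condition on the large jumps is assumed. Entropy coding attains Shannon's rate distortion function. The quantization rate is given by a variational formula that adds an explicit large deviation term to this function. We characterize the processes for which the two rates agree; the Gamma process is a borderline case. Finally, we prove that a sharp constant exists for stable processes and for all processes attracted to them at small times, and we compute the rates of the Gamma and variance Gamma processes in closed form.

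\medskip\noindent{\it Key words:} High resolution quantization; entropy coding; rate distortion function; L\'evy process; stable process; Gamma process.
\end{abstract}

\section{Introduction and results}

\subsection{Statement of the problem}
This article is concerned with the quantization and entropy coding of L\'evy processes. One replaces a path $X=(X(t))_{t\in[0,1]}$ by a reconstruction $\hat X$ of limited complexity, and asks how this complexity has to grow as the error tends to zero.

Fix $1\le p<\infty$ and a norm $|\cdot|_*$ on $\R^d$, and let $\|f\|:=(\int_0^1|f(t)|_*^p\dd t)^{1/p}$. For $\eps>0$ and $s\in(0,\infty]$, the \emph{quantization rate}, the \emph{entropy coding rate} and the \emph{rate distortion function} are
\begin{gather*}
R^{(q)}(\eps,s):=\inf\log\#\operatorname{range}(\hat X),\\
R^{(e)}(\eps,s):=\inf H(\hat X),\qquad R(\eps,s):=\inf I(X;\hat X).
\end{gather*}
Here $H$ is the entropy and $I$ the mutual information, both in nats. The infima run over all, possibly randomized, reconstructions with $(\E\|X-\hat X\|^s)^{1/s}\le\eps$; for $s=\infty$ we take the essential supremum. One has $R\le R^{(e)}\le R^{(q)}$. The smallest errors achievable at rate $r$ are denoted by $D^{(q)}(r,s)$, $D^{(e)}(r,s)$ and $D(r,s)$. Our reference quantity is
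$$R(\eps)=R_X(\eps):=R(\eps,p).$$

Strong asymptotics for these quantities are known for many Gaussian processes and diffusions, see \cite{LP04}, \cite{DS} and \cite{Der}. For general continuous It\^o processes, an upper bound of optimal order in the supremum norm was recently found in \cite{HY}.

Much less is known for processes with jumps. Estimates for stable processes go back to \cite{Kazi}, and quantization rates for several classes of L\'evy processes are given in \cite{LP08}. The most general results are due to Aurzada and Dereich \cite{AD}. They find the entropy coding rate of a real L\'evy process up to constant factors for $s\ge1$. They show that the quantization rate has the same order under a growth condition on the L\'evy measure, which excludes the Gamma process. On the other hand, Aurzada, Dereich, Scheutzow and Vormoor \cite{ADSV} prove that the two rates have different orders for many compound Poisson processes. For the Skorokhod metric, Khamzin and Lifshits \cite{KL} recently determined the order of the metric-measure entropy of stable processes of index less than one.

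This leaves three questions. What is the quantization rate of a general L\'evy process? For which processes does it differ from the entropy coding rate? Do sharp constants exist, even for stable processes? We answer all three.

\subsection{Notation and the model}
Let $X$ be a non-deterministic L\'evy process in $\R^d$ with Gaussian covariance matrix $\Sigma$ and L\'evy measure $\nu$. Its jumps are denoted by $\Delta X(t)$, and $|\cdot|$ is the maximum norm. We always assume that $\int\log_+|x|\dd\nu<\infty$; otherwise $R\equiv\infty$, see \cite{AD}. For the quantization problem with moment $s<\infty$ we impose the usual condition
\begin{equation}\tag{$*$}
\int_{|x|>1}|x|^q\dd\nu<\infty\qquad\text{for some }q>s.
\end{equation}
We say that $X$ has \emph{infinite activity} if $\Sigma\ne0$ or $\nu(\R^d)=\infty$. Essentially as in \cite{AD}, set
\begin{align*}
F_1(\delta)&:=\frac{\operatorname{tr}\Sigma}{\delta^2}+\int\Big(\frac{|x|^2}{\delta^2}\wedge1\Big)\dd\nu,\\
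F(\delta)&:=\int_\delta^\infty F_1(u)\frac{\mathrm du}{u}=\frac{F_1(\delta)}2+\int\log_+\frac{|x|}\delta\dd\nu .
\end{align*}
One may think of $F_1(\delta)$ as the number of oscillations of size $\delta$.

Next we assign a cost to each jump. The \emph{label} $[x]_\delta$ of $x\in\R^d$ is the point $z\in\Z^d$ with $x/\delta\in z+[-\frac12,\frac12)^d$. Let $\nu_\delta(z):=\nu\{x:[x]_\delta=z\}$ and $n_\delta:=1+\lfloor4F_1(\delta)\rfloor$, so that $\sum_{z\neq0}\nu_\delta(z)\le n_\delta$. Define, for $\nu$-almost all $x$,
$$
w_\delta(x):=\log\frac{n_\delta|z|^p}{\nu_\delta(z)}\ge0\quad\text{if }z=[x]_\delta\ne0,\qquad w_\delta(x):=0\quad\text{otherwise}.
$$
The mean total cost, and the Chernoff bound for its excess at probability $e^{-h}$, are
$$
G(\delta):=\int w_\delta\dd\nu,\qquad
\Lambda_\delta(h):=\inf_{\theta>0}\frac1\theta\Big(h+\int\big(e^{\theta w_\delta}-1-\theta w_\delta\big)\dd\nu\Big).
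$$

We write $f\sim g$ if $f/g\to1$, $f\lesssim g$ if $\limsup f/g\le1$, and $f\approx g$ if $f=O(g)$ and $g=O(f)$. Limits refer to $\eps\to0$ or $r\to\infty$. Throughout,
$$L:=\log(1/\eps).$$
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, $p$ and $|\cdot|_*$. Constants implicit in $O(\cdot)$ may depend on $X$ and $s$.

The remainder of this section contains the results. In Section~\ref{sec:cost} we show that $w_\delta$ is indeed the cost of a jump. Section~\ref{sec:ent} treats entropy coding and Section~\ref{sec:quant} quantization. The rates are evaluated in Section~\ref{sec:eval}.

\subsection{Entropy coding}
The first result is a source coding theorem, with strong converse, for a single path. Let $\NN(\eps,\gamma)$ be the least number of closed $\eps$-balls in $L^p$ whose union contains $X$ with probability at least $\gamma$.

\begin{thm}\label{thm:shannon}
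Let $X$ have infinite activity.
\begin{enumerate}
\item[(a)] For every $\gamma\in(0,1)$ we have $\log\NN(\eps,\gamma)\sim R(\eps)$.
\item[(b)] For every $s\in(0,\infty]$ we have $R^{(e)}(\eps,s)\sim R(\eps,s)\approx F(\eps)$. If $s\ge p$, or if $R(\cdot)$ is regularly varying at zero, then $R(\eps,s)\sim R(\eps)$.
\end{enumerate}
\end{thm}

For $s<p$ and general $X$, the proof identifies $R(\eps,s)$ asymptotically as a convex minorant of $R(\cdot)$. Whether $F$ gives the correct order for $s<1$ was asked in \cite{AD}, in the remark following Theorem~1.5.

The function $R$ is explicit up to an error of order $1+F_1$.

\begin{thm}\label{thm:G}
For all $\eps>0$,
$$G(\eps)-Cn_\eps\le R(\eps)\le R^{(e)}(\eps,\infty)\le G(\eps)+Cn_\eps .$$
If $F_1=o(F)$, then $R(\eps,s)\sim R^{(e)}(\eps,s)\sim G(\eps)$ for every $s\in(0,\infty]$.
\end{thm}

The condition $F_1=o(F)$ holds whenever $F_1$ is slowly varying, in particular for finite activity. Hence $R^{(e)}(\eps,s)\sim R(\eps,s)$ for all $X$ and all $s$.

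\subsection{Quantization}
We come to the main result. It requires no regularity of $\nu$.

\begin{thm}\label{thm:main}
Under condition $(*)$,
$$
R^{(q)}(\eps,s)\sim\Psi(\eps):=\sup_{\eps\le\delta\le1}\Big\{R(\delta)+\Lambda_\delta\Big(s\log\frac\delta\eps\Big)\Big\}.
$$
\end{thm}

The formula can be read as follows. On an event of probability $e^{-h}$ a quantizer can afford the error $\delta=\eps e^{h/s}$. On such an event, however, the jumps may cost $\Lambda_\delta(h)$ nats more than usual. The worst $h$ dictates the size of the codebook. A related trade-off for memoryless sources appears in Marton's error exponent \cite{Marton}.

We can now locate the transition between the regimes of \cite{AD} and \cite{ADSV}.

\begin{thm}\label{thm:crit}
Under condition $(*)$,
\begin{enumerate}
\item[(a)] $R^{(q)}(\eps,s)\sim R(\eps)$ if and only if $F_1(\eps)/\log(1/\eps)\to\infty$;
\item[(b)] $R^{(q)}(\eps,s)\approx R(\eps)$ if and only if $\liminf F_1(\eps)/\log(1/\eps)>0$.
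\end{enumerate}
\end{thm}

By Theorems~\ref{thm:shannon} and~\ref{thm:G}, one may replace $R(\eps)$ by $R^{(e)}(\eps,s)$ in (b), and also in (a) if $s\ge p$. Neither criterion involves $p$ or $s$.

\subsection{Application to stable-like and Gamma-like processes}

\begin{thm}\label{thm:stable}
Let $S$ be a non-deterministic $\alpha$-stable L\'evy process in $\R^d$, $0<\alpha\le2$. There is a constant $\kappa=\kappa(S,\|\cdot\|)\in(0,\infty)$ such that
$$R_S(\eps)=(\kappa/\eps)^\alpha+O(\log(1/\eps)).$$
Assume that $(X(t)-b(t))/a(t)$ converges in law to $S(1)$ as $t\to0$, where $b(t)\in\R^d$ and $a$ is regularly varying at zero with index $1/\alpha$. Then, for all $s\in(0,\infty]$,
$$D(r,s)\sim D^{(e)}(r,s)\sim\kappa\,a(1/r).$$
Under condition $(*)$, also $D^{(q)}(r,s)\sim\kappa\,a(1/r)$.
\end{thm}

For Brownian motion, the asymptotics of the errors are due to Dereich and Scheutzow \cite{DS}. As there, we do not obtain a closed expression for $\kappa$ in general.

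\begin{exa}
For $X=S$ all three errors are equivalent to $\kappa r^{-1/\alpha}$, where for $\alpha<2$ the quantization error requires $s<\alpha$. Under $(*)$, the same holds for real processes with $\Sigma=0$ whose L\'evy density is asymptotic at zero to that of $S$. This covers the normal inverse Gaussian and Meixner processes, and the CGMY processes of positive index.
\end{exa}

\begin{exa}
If $\Sigma\neq0$, then $S$ is the Gaussian part of $X$, and the jumps do not even affect the constant. Let $d=1$, $\Sigma=\sigma^2$, and take the usual $L^2$-norm. With the Brownian constant from \cite{LP04} we get $D^{(q)}(r,s)\sim\sqrt2\,\sigma/(\pi\sqrt r)$ for every $\nu$ satisfying $(*)$.
\end{exa}

In the borderline case of Theorem~\ref{thm:crit}, the constants can be computed.

\begin{thm}\label{thm:gamma}
Assume $(*)$, $\Sigma=0$ and $\nu\{|x|>\eps\}\sim\lambda\log(1/\eps)$ with $\lambda>0$. Suppose that on $\{|x|\le1\}$ the measure $\nu$ has a density bounded by a multiple of $|x|^{-d}$. Then
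\begin{align*}
-\log D^{(e)}(r,s)&\sim\sqrt{\frac{2r}{(p+d)\lambda}},\\
-\log D^{(q)}(r,s)&\sim\frac2s\sqrt{\frac{(\lambda+s)\log(1+s/\lambda)-s}{p+d}\;r}.
\end{align*}
\end{thm}

\begin{exa}
Theorem~\ref{thm:gamma} applies to all Gamma and variance Gamma processes. For the standard Gamma process and $p=s=2$,
$$-\log D^{(e)}(r,2)\sim\sqrt{2r/3},\qquad-\log D^{(q)}(r,2)\sim\sqrt{(\log3-2/3)\,r}.$$
\end{exa}

\section{The cost of the jumps}\label{sec:cost}
We first collect some elementary facts. Since $F_1$ is non-increasing and $\delta^2F_1(\delta)$ is non-decreasing,
\begin{equation}\label{eq:F}
F(\eta\delta)\le\eta^{-2}F(\delta)\quad(\eta\le1),\qquad F_1(\delta)\log(\delta/\eps)\le F(\eps)\quad(\eps\le\delta).
\end{equation}
Thus $F(\eps)/L\to\infty$ for infinite activity. For finite activity, $F_1$ is bounded and $F(\eps)\approx L$.

If $z=[x]_\delta\ne0$, then $|z|/2\le|x|/\delta\le2|z|$. Let $C_0:=p+d+1$. Put $u_\delta(x):=C_0\log2+\log_+\big(n_\delta/(\nu_\delta(z)|z|^{d+1})\big)$ if $z\ne0$, and $u_\delta(x):=0$ otherwise. As $\sum_{z\ne0}|z|^{-d-1}<\infty$, we get
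\begin{equation}\label{eq:w}
\begin{gathered}
p\log_+\frac{|x|}{2\delta}\le w_\delta(x)\le C_0\log_+\frac{|x|}\delta+u_\delta(x),\\
\int(e^{u_\delta}-1)\dd\nu\le Cn_\delta .
\end{gathered}
\end{equation}
In particular, $F-CF_1\le G\le C(1+F)$.

A \emph{code} consists of countably many codewords in $L^p$, with lengths $\ell_i$ satisfying $\sum_ie^{-\ell_i}\le1$, and a measurable rule that selects a codeword given $X$. We write $\pi$ for the selected codeword and $\ell$ for its length. At most $e^r$ codewords have length at most $r$, and $H(\pi)\le\E\ell$. For an event $A$, let $\pi^A$ equal $\pi$ on $A$ and a dummy symbol elsewhere. Then
\begin{equation}\label{eq:dummy}
H(\pi^A)\le\log2+\E[\ell;A].
\end{equation}

The next proposition is our central tool. It says that
$$W_\delta:=\sum_{t\le1}w_\delta(\Delta X(t))$$
is the complexity of the individual path, up to an error with exponential tails. Part (a) refines the exit time code of \cite{AD}. In (b) we separate the jumps by dyadic intervals; a related device is used in \cite{ADSV}.

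\begin{prop}\label{prop:cost}
For every $\delta>0$ there is a functional $B_\delta\ge0$ of $X$ with $\E e^{cB_\delta}\le e^{Cn_\delta}$ such that the following holds.
\begin{enumerate}
\item[(a)] There is a code $(\pi_\delta,\ell_\delta)$ with $\|X-\pi_\delta\|\le\delta$ and $\ell_\delta\le W_\delta+B_\delta$ a.s.
\item[(b)] For every $f\in L^p$,
$$\E\exp\big(W_\delta-B_\delta-Cn_\delta\|X-f\|^p/\delta^p\big)\le1.$$
\end{enumerate}
\end{prop}

\begin{proof}
By scaling, let $\delta=1$, and write $n=n_1$. We call the intervals $[j/n,(j+1)/n)$, $0\le j<n$, \emph{cells}. By the Cauchy--Schwarz inequality it suffices to find a variable $B$ for each part separately.

\smallskip\noindent{\it Step 1: proof of (a).}
Fix $\rho\in(0,1/8]$ such that $|x|\le2\rho$ implies $|x|_*\le1/2$. A linear drift can be added to all codewords. We may therefore assume that $X$, after removal of the jumps larger than one, is a martingale. Doob's inequality then gives $\P(\sup_{u\le t}|X(u)|>\rho)\le Cnt$.

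In the $j$-th cell we mark $S_0=j/n$ and those of the times
$$S_{i+1}=\inf\{t>S_i:|X(t)-X(S_i)|>\rho\}$$
that fall into the cell. The numbers $N_j\ge1$ of marked times are i.i.d. The differences $S_{i+1}-S_i$ are independent and stochastically dominate the uniform law on $[0,1/(Cn)]$. Hence $\P(N_j>k)\le C^k/k!$, and so $\E\exp(\frac12N_j\log(2N_j))\le C$.

Let $g(t):=\rho[X(S)]_\rho$, where $S$ is the last marked time not exceeding $t$. Then $|X-g|\le3\rho/2$, so $\|X-g\|\le1/2$. At a marked time $S$ with label $z=[\Delta X(S)]_1$, the jump $v\in\rho\Z^d$ of $g$ satisfies $|v-z|\le1$. Divide the cell of $S$ into $k=1\vee\lceil(2N_j|v|_*)^p\rceil$ equal parts, and move this jump to the left end of its part. Doing so for all marked times changes $g$ on each cell by at most $\frac12n^{-1/p}$ in norm. The resulting function $\pi$ therefore satisfies $\|X-\pi\|\le1$.

We describe $N_j$ with length $N_j\log2$. For each marked time we then describe
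\begin{itemize}
\item the label $z$, with length $\log2$ if $z=0$ and $\log(2n/\nu_1(z))$ otherwise;
\item the jump $v$, with length $C$;
\item the new position, with length $\log k\le p\log_+|z|+C\log(2N_j)$.
\end{itemize}
Kraft's inequality holds at each stage, and the total length is at most $W_1+C\sum_jN_j\log(2N_j)$. This proves (a).

\smallskip\noindent{\it Step 2: reduction of (b) to one cell.}
Let $Y=X(\cdot/n)$ on $[0,1]$, and let $J$ be the process formed by the jumps of $Y$ with non-zero label. The label $z$ occurs at rate $\mu_z=\nu_1(z)/n$, and $\sum_z\mu_z\le1$. Let $T_1<\dots<T_N$ be the jump times of $J$ and $z_1,\dots,z_N$ their labels. With $T_0=0$ and $T_{N+1}=1$, put
$$W:=\sum_{i=1}^N\log\frac{|z_i|^p}{\mu_{z_i}},\qquad V:=\sum_{i=0}^N\log\frac e{T_{i+1}-T_i}.$$
Dirichlet's integral gives $\E e^{V/2}\le\sum_{k\ge1}(e\pi)^{k/2}/\Gamma(k/2)<\infty$. We claim that, for a large constant $A$ and all $f$,
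\begin{equation}\label{eq:cell}
\E\exp\big(W-3AV-2A-A\|J-f\|^p\big)\le1.
\end{equation}
Since $Y-J$ is independent of $J$, it can be absorbed into $f$. So \eqref{eq:cell} also holds with $\|Y-f\|$ in place of $\|J-f\|$. We apply this to the cells from the last to the first, each time conditioning on the past and absorbing $X(j/n)$ into $f$. This gives (b), where $B$ is a sum of $n$ independent copies of $3AV+2A$.

\smallskip\noindent{\it Step 3: proof of \eqref{eq:cell}.}
Let $m:=1+\lfloor\|J-f\|\rfloor$. For $0\le i\le N$, let $I_i$ be the leftmost of the longest half-open dyadic intervals in $[T_i,T_{i+1})$. Its length satisfies $|I_i|\ge(T_{i+1}-T_i)/4$.

Consider the event $E$ that $N=k$ and that $m,I_0,\dots,I_k$ take prescribed values. Two paths $J,J'$ in $E$ satisfy $\|J-J'\|\le2m$. Their values $a_i,a_i'$ on $I_i$ thus obey $|a_i-a_i'|_*\le2m|I_i|^{-1/p}$. Hence $z_i$ takes at most $(Cm/(|I_{i-1}||I_i|))^d$ values on $E$.

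Now fix the labels as well. If $T_i<T_i'$, then $J-J'=a_i-a_{i-1}'$ on $[T_i,T_i')$. Therefore
$$(T_i'-T_i)^{1/p}\,|a_i'-a_{i-1}'|_*\le2m+|a_i-a_i'|_*\le4m|I_i|^{-1/p}.$$
As $|a_i'-a_{i-1}'|\ge|z_i|/2$, the time $T_i$ is confined to a deterministic interval of length $Cm^p/(|I_i||z_i|^p)$. On $\{N=k\}$, the joint density of times and labels is at most $\prod_i\mu_{z_i}$. Summing over the labels, we obtain
$$
\E[e^W;E]\le(Cm)^{(p+d)k}\prod_{i=0}^k|I_i|^{-2d-1}\le e^{(p+d)m}\prod_{i=0}^kC|I_i|^{-p-3d-1}.
$$
In the last step we used $m^k\le e^mk!\le e^m\prod_i|I_i|^{-1}$, which holds because the $I_i$ are disjoint.

On $E$ we have $e^{-3V}\le\prod_i(|I_i|/e)$ and $2+\|J-f\|^p\ge m$. So the left-hand side of \eqref{eq:cell} is at most
$$
\sum_{m\ge1}e^{-(A-p-d)m}\sum_{k\ge0}\Big(Ce^{-A}\sum_{I\text{ dyadic}}|I|^{A-p-3d-1}\Big)^{k+1}.
$$
Since $\sum_I|I|^2=2$, this is at most one for large $A$.
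\end{proof}

Note that the exponential moment bound implies
\begin{equation}\label{eq:B}
\E B_\delta\le Cn_\delta,\qquad\P\big(B_\delta>C(n_\delta+h)\big)\le e^{-h}\quad(h\ge0).
\end{equation}
We also need a form of uniform integrability. Put
$$\omega_X(\delta):=(1+F(1))\log(1/\delta).$$

\begin{lem}\label{lem:ui}
For $\delta\le1/2$ we have $\E(W_\delta+B_\delta-CF(\delta))_+\le C\omega_X(\delta)$. In particular, for every event $A$,
$$\E[W_\delta+B_\delta;A]\le C\,\P(A)F(\delta)+C\omega_X(\delta).$$
\end{lem}

\begin{proof}
By \eqref{eq:w}, $W_\delta+B_\delta$ is at most
$$B_\delta+\sum u_\delta(\Delta X)+C_0\sum_{|\Delta X|\le1}\log_+\frac{|\Delta X|}\delta+C_0\sum_{|\Delta X|>1}\log\frac{|\Delta X|}\delta .$$
The last sum has mean at most $C\omega_X(\delta)$. For the other terms we use that $\E e^{\theta Z}\le e^{\theta b}$ implies $\E(Z-b)_+\le1/\theta$. For $B_\delta$ and the first sum, this applies with constant $\theta$ and $b=Cn_\delta\le C(1+F(\delta))$. For the second sum it applies with $\theta=1/\log(1/\delta)$ and $b=2F(\delta)$, because $e^y-1\le2y$ on $[0,1]$.
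\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
The upper bound follows from Proposition~\ref{prop:cost}(a), since $\E W_\eps=G(\eps)$. For the lower bound we use the Donsker--Varadhan inequality
$$I(X;\hat X)\ge\E\,\varphi(X,\hat X)-\sup_f\log\E e^{\varphi(X,f)},$$
with $\varphi$ the exponent in Proposition~\ref{prop:cost}(b).

Now let $F_1=o(F)$, so that $G\approx F$ and $n_\eps=o(F(\eps))$. It remains to bound $R(\eps,s)$ from below for $s<\infty$. Let $\E\|X-\hat X\|^s\le\eps^s$ and $K>1$. The event $A=\{\|X-\hat X\|>K\eps\}$ has probability at most $K^{-s}$. Replacing $\varphi$ by $\varphi\mathbf 1_{\{\|X-f\|\le K\eps\}}$ gives
$$I(X;\hat X)\ge G(\eps)-\E[W_\eps;A]-CK^pn_\eps-\log2 .$$
We have $\E[W_\eps;A]\le(O(K^{-s/2})+o(1))F(\eps)$. For infinite activity this follows from Lemma~\ref{lem:ui}. For finite activity, \eqref{eq:w} gives $\E[W_\eps;A]\le C_0L\,\E[N;A]+O(1)$ with $N$ the total number of jumps, and we apply the Cauchy--Schwarz inequality. Let $K\to\infty$.
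\end{proof}

\section{Bounds for the entropy coding rate}\label{sec:ent}
In this section we prove Theorem~\ref{thm:shannon}. As in \cite{DS}, we cut the path into $m$ blocks. Since self-similarity is not available, we keep $m$ fixed while $\eps\to0$. Gluing the blocks together then costs $O(L)$ nats, which is negligible for infinite activity. Lemma~\ref{lem:ui} makes the law of large numbers over the blocks uniform in $\eps$. Four lemmas are needed.

\begin{lem}\label{lem:reg}
We have $R(\eps)\approx F(\eps)$. Moreover, $R((1\pm\eta)\eps)=(1+O(\eta))R(\eps)$, uniformly in $\eta\in(0,1/2]$ and small $\eps$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:G} gives $R=O(F)$, and also the converse for finite activity. For infinite activity we use Theorem~1.5 of \cite{AD}. It provides absolute constants $c_1,c_2,c_3>0$ such that every real L\'evy process with $F<\infty$ and $F_1(\eps)\ge c_3$ satisfies $R(c_2\eps,1)\ge c_1F(\eps)$.

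For each $\eps$, some coordinate $X^j$ of $X$ has $F_{X^j}(\eps)\ge F(\eps)/d$. For small $\eps$ this coordinate must have infinite activity, since $F(\eps)/L\to\infty$. The cited bound applies to it, and \eqref{eq:F} yields $F=O(R)$.

The function $v\mapsto R(v^{1/p})$ is convex and non-increasing. Hence
$$0\le R((1-\eta)\eps)-R(\eps)\le2p\eta R(\eps/2)=O(\eta)R(\eps),$$
which implies the second assertion.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\delta\le1/2$, and let $X'$ be any random element of $L^p$ with $\P(\|X-X'\|>\delta)\le t$. Then
$$R_X(\eps+\delta)\le R_{X'}(\eps)+CtF(\delta)+C\omega_X(\delta).$$
\end{lem}

\begin{proof}
Take a reconstruction $\hat X'$ of $X'$ that is conditionally independent of $X$ given $X'$. Let $\hat X=\pi_\delta$ on $A=\{\|X-X'\|>\delta\}$, and $\hat X=\hat X'$ elsewhere. Then $\|X-\hat X\|\le\|X'-\hat X'\|+\delta$ and $I(X;\hat X)\le I(X';\hat X')+H(\pi_\delta^A)$. Now apply \eqref{eq:dummy} and Lemma~\ref{lem:ui}.
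\end{proof}

For an integer $m\ge1$ let $Y:=X(\cdot/m)$, so that $F_Y=F/m$. The process $\bY:=X-X(\lfloor m\,\cdot\rfloor/m)$ can be identified with a vector $(Y_1,\dots,Y_m)$ of independent copies of $Y$, and then $\|\bY\|^p=\frac1m\sum_j\|Y_j\|^p$. By the additivity of rate distortion functions for memoryless sources, $R_\bY=mR_Y$.

\begin{lem}\label{lem:block}
For $\delta\le1/2$ there is a discrete random element $\Xi$ of $L^p$ with $\|X-\bY-\Xi\|\le\delta$ and $H(\Xi)\le Cm\,\omega_Y(\delta)$. Consequently,
\begin{align*}
R_X(\eps+\delta)&\le mR_Y(\eps)+Cm\,\omega_Y(\delta),\\
mR_Y(\eps+\delta)&\le R_X(\eps)+Cm\,\omega_Y(\delta).
\end{align*}
\end{lem}

\begin{proof}
Let $b$ be the drift in the L\'evy--It\^o decomposition of $Y$. By subadditivity of $\log(1+\cdot)$, we have $\E\log(1+|Y(1)-b|)\le C(1+F_Y(1))$. Put $\Xi(t):=jb+c\delta[X(j/m)-jb]_{c\delta}$, where $j=\lfloor mt\rfloor$. Each increment $\zeta\in\Z^d$ of this sequence of labels satisfies
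$$H(\zeta)\le C+(d+1)\,\E\log(1+|\zeta|)\le C\omega_Y(\delta).$$
The two inequalities follow by adding $\Xi$ to a reconstruction of $\bY$, or subtracting it from a reconstruction of $X$.
\end{proof}

The last lemma is Shannon's random coding bound \cite{Shannon}.

\begin{lem}\label{lem:random}
Let $Z,\hat Z$ be random elements of $L^p$ with $I(Z;\hat Z)<\infty$, and let $\imath=\log\frac{\mathrm d\P_{Z,\hat Z}}{\mathrm d\P_Z\otimes\P_{\hat Z}}(Z,\hat Z)$. Then $\E\imath_+\le I(Z;\hat Z)+1$. For all $r,\eps$ and every integer $M\ge1$ there is a set $\CC$ of at most $M$ points with
$$\P(\dist(Z,\CC)\le\eps)\ge\big(1-\exp(-Me^{-r})\big)\,\P(\imath\le r,\ \|Z-\hat Z\|\le\eps).$$
\end{lem}

\begin{proof}
The first claim follows from $\P(\imath<-t)\le e^{-t}$. For the second, let $P=\P(\imath\le r,\|Z-\hat Z\|\le\eps\mid Z)$, and draw $M$ independent points from $\P_{\hat Z}$. Given $Z$, each of them is within $\eps$ of $Z$ with probability at least $e^{-r}P$. By concavity, $1-\exp(-Me^{-r}P)\ge(1-\exp(-Me^{-r}))P$. Now take expectations.
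\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shannon}]
Fix $m$ and use Lemma~\ref{lem:block} with $\delta=\eps^2$. Then $H(\Xi)=O(L)=o(F(\eps))$, and Lemma~\ref{lem:reg} shows that
\begin{equation}\label{eq:mR}
mR_Y(\eps)\sim R(\eps).
\end{equation}
By Markov's inequality, $\Xi$ lies with probability $1-o(1)$ in a set of $e^{o(F(\eps))}$ points. So coverings of $X$ and of $\bY$ can be converted into each other. The conversion costs $o(F(\eps))$ nats, $\eps^2$ in the radius and $o(1)$ in probability. In (a) we may therefore work with $\bY$. Let $\eta>0$ be small.

\smallskip\noindent{\it Step 1: upper bound in (a).}
The constants $K,K',T$ below depend on $\eta$ and $X$, but not on $m$ or $\eps$. Let $(\pi,\ell)$ be the code of Proposition~\ref{prop:cost} for $Y$ and $\delta=\eta\eps$. By Lemma~\ref{lem:ui} and \eqref{eq:F}, for suitable $K$ the event $E=\{\ell\le KR(\eps)/m\}$ has probability $1-o(1)$. Let $Z=\pi$ on $E$ and $Z=0$ elsewhere. Then $Z$ takes at most $1+e^{KR(\eps)/m}$ values.

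Choose $\hat Y$ with $\E\|Y-\hat Y\|^p\le\eps^p$ and $I(Y;\hat Y)\le R_Y(\eps)+1$. Let $\hat Z=\hat Y$ on $E\cap\{\|Y-\hat Y\|\le T\eps\}$, and $\hat Z=Z$ elsewhere. Then
$$\|Z-\hat Z\|\le\eta\eps+\big(\|Y-\hat Y\|\wedge T\eps\big).$$
Fix $T$ with $T^{-p}K\le\eta/2$. Arguing as in Lemma~\ref{lem:stab} and using \eqref{eq:mR}, we get for small $\eps$
$$I(Z;\hat Z)+1\le R_Y(\eps)+4+(T^{-p}+o(1))KR(\eps)/m\le(1+\eta)R(\eps)/m.$$
The information density satisfies $\imath\le-\log\P_Z(\{Z\})$. The latter exceeds the logarithm of the number of values of $Z$ by $t$ with probability at most $e^{-t}$. Hence $\E\imath_+^2\le(K'R(\eps)/m)^2$ for small $\eps$.

Take $m$ independent copies of $(Y,Z,\hat Z)$. By Chebyshev's inequality,
$$\sum_j\imath_j\le(1+2\eta)R(\eps)\qquad\text{and}\qquad\frac1m\sum_j\|Z_j-\hat Z_j\|^p\le(1+2\eta)^p\eps^p$$
outside an event of probability at most $(K'^2+(T+1)^{2p})/(m\eta^2)$. Choose $m$ so that this is less than $(1-\gamma)/2$. Apply Lemma~\ref{lem:random} to $(Z_1,\dots,Z_m)$. It yields at most $e^{(1+3\eta)R(\eps)}$ balls of radius $(1+3\eta)\eps$ that cover $\bY$ with probability at least $(1+\gamma)/2-o(1)$. Thus $\log\NN((1+4\eta)\eps,\gamma)\lesssim(1+3\eta)R(\eps)$. Use Lemma~\ref{lem:reg} and let $\eta\to0$.

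\smallskip\noindent{\it Step 2: lower bound in (a).}
We use the change of measure of Gu and Effros \cite{GE}, see also \cite{TW}. Suppose that $\log\#\CC=r$ and $\P(\dist(\bY,\CC)\le\eps)\ge e^{-g}$, with $g$ fixed. Let $\bY'$ have the law of $\bY$ conditioned on this event, and let $\hat\bY$ be a nearest point to $\bY'$ in $\CC$. Write $\mu$ for the law of $Y$ and $\KL$ for relative entropy. Then
$$\KL(\P_{\bY'}|\mu^m)\le g,\qquad\E\KL(\P_{\bY'|\hat\bY}|\mu^m)=I(\bY';\hat\bY)+\KL(\P_{\bY'}|\mu^m)\le r+g.$$
Let $U$ be an independent uniform index in $\{1,\dots,m\}$. Relative entropy is convex, and superadditive with respect to a product measure. Therefore
$$\KL(\P_{Y_U'}|\mu)\le\frac gm,\qquad I(Y_U';\hat Y_U)\le\frac1m\sum_j\E\KL(\P_{Y_j'|\hat\bY}|\mu)\le\frac{r+g}m .$$
Moreover, $\E\|Y_U'-\hat Y_U\|^p\le\eps^p$. By Pinsker's inequality, $Y$ and $Y_U'$ can be coupled so that they differ with probability at most $\sqrt{g/m}$. Lemma~\ref{lem:stab}, applied to $Y$ with $\delta=\eta\eps$, gives
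$$mR_Y((1+\eta)\eps)\le r+g+C\sqrt{g/m}\;\eta^{-2}F(\eps)+Cm\,\omega_Y(\eta\eps).$$
Divide by $R(\eps)$ and use \eqref{eq:mR}. Letting $\eps\to0$, then $m\to\infty$, and finally $\eta\to0$ proves (a).

\smallskip\noindent{\it Step 3: part (b) for $s\ge p$.}
Use an optimal covering by $\NN(\eps,\gamma)$ balls where it succeeds, and $\pi_\eps$ elsewhere. By \eqref{eq:dummy} and Lemma~\ref{lem:ui},
$$R^{(e)}(\eps,\infty)\le\log\NN(\eps,\gamma)+C(1-\gamma)F(\eps)+O(L).$$
Letting $\gamma\to1$ gives $R^{(e)}(\eps,\infty)\sim R(\eps)$. This settles all $s\ge p$.

\smallskip\noindent{\it Step 4: part (b) for $s<p$.}
Let
$$\underline R(\eps):=\inf\{\E R(\xi):\xi>0\text{ a random variable with }\E\xi^s\le\eps^s\}.$$
This is the greatest convex minorant of $v\mapsto R(v^{1/s})$, evaluated at $\eps^s$. So it suffices to consider $\xi$ with two values. Markov's inequality gives $\frac12R(2^{1/s}\eps)\le\underline R(\eps)\le R(\eps)$, hence $\underline R\approx F$.

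By Step 3, there is $K_\eta$ with $R^{(e)}(\delta,\infty)\le(1+\eta)R(\delta)+K_\eta$ for all $\delta>0$. Coding with an independent two-valued accuracy $\xi$ thus shows that $R^{(e)}(\eps,s)\lesssim\underline R(\eps)$.

Conversely, let $\E\|X-\hat X\|^s\le\eps^s$ and $I(X;\hat X)<\infty$. Put $\xi_k=(\eta k)^{1/s}\eps$ for $k\ge1$, and let $\xi$ be the smallest $\xi_k\ge\|X-\hat X\|$. Then $\xi':=(1+\eta)^{-1/s}\xi$ satisfies $\E\xi'^s\le\eps^s$. For fixed $k$, part (a) and Lemma~\ref{lem:random} imply
$$\P\big(\xi=\xi_k,\ \imath\le(1-\eta)R(\xi_k)\big)\to0,$$
uniformly in $\hat X$. The values $k>\eta^{-2}$ have total probability at most $2\eta$, and for them $R(\xi')\le R(\eps)$. Summing over $k\le\eta^{-2}$ and using Lemma~\ref{lem:reg}, we get
$$I(X;\hat X)+1\ge\E\imath_+\ge(1-O(\eta))\,\E R(\xi')-(2\eta+o(1))R(\eps).$$
Hence $R(\eps,s)\sim R^{(e)}(\eps,s)\sim\underline R(\eps)$.

Finally, let $R$ be regularly varying with index $-\alpha\le0$. By monotonicity and locally uniform convergence, for small $\eps$ we have $R(u\eps)/R(\eps)\ge(u^s+\eta)^{-\alpha/s}-\eta$ whenever $u^s\le1/\eta$. The inequalities of Markov and Jensen give $\underline R(\eps)/R(\eps)\ge(1+\eta)^{-\alpha/s}-2\eta$. So $\underline R\sim R$.
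\end{proof}

\section{Bounds for the quantization rate}\label{sec:quant}
In this section we assume $(*)$ and prove Theorem~\ref{thm:main}. From now on, $c$ and $C$ may also depend on $X$, $s$ and $q$.

\begin{lem}\label{lem:Lambda}
There are constants $K,\theta_0>0$ such that, for small $\eps$ and all $\delta\in[\eps,1]$,
\begin{enumerate}
\item[(a)] $\Lambda_\delta(h)\le C\big(\sqrt{hLF(\eps)}+hL\big)$ for all $h\ge0$;
\item[(b)] $\int_{\{w_\delta>KL\}}w_\delta e^{\theta_0w_\delta}\dd\nu\le1$;
\item[(c)] $\Psi(\eps)\ge c\,(F(\eps)+L^2/\log L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $l(x)=\log_+(|x|/\delta)\le L+\log_+|x|$. By \eqref{eq:w}, $w_\delta\le2\max(u_\delta,C_0l)$.

(a) We have $w_\delta^2e^{w_\delta/L}\le C(e^{u_\delta}-1)+Cl^2e^{2C_0l/L}$. The last term is at most $CLl$ for $|x|\le1$, and at most $CL^2|x|^q$ for $|x|>1$. Since $L\le CF(\eps)$, it follows that $\int w_\delta^2e^{w_\delta/L}\dd\nu\le CLF(\eps)$. Thus $\Lambda_\delta(h)\le h/\theta+C\theta LF(\eps)$ for all $\theta\le1/L$, and we optimize over $\theta$.

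(b) Let $4\theta_0=\min(1/2,q/(2C_0))$. Since $\nu\{w_\delta>0\}\le n_\delta\le C\eps^{-2}$, we get $\int_{\{w_\delta>0\}}e^{4\theta_0w_\delta}\dd\nu\le C\eps^{-2-q}$. The integral in (b) is therefore at most $C\eps^{2\theta_0K-2-q}$.

(c) First, $\Psi(\eps)\ge R(\eps)\ge cF(\eps)$. Next, fix $x_0>0$ with $\lambda_0=\nu\{|x|>x_0\}>0$. By \eqref{eq:w}, $w_{\sqrt\eps}\ge L/4$ on this set. Hence
$$\Psi(\eps)\ge\Lambda_{\sqrt\eps}(sL/2)\ge\frac L4\inf_{y>0}\frac{sL/2+\lambda_0(e^y-1-y)}y\ge\frac{cL^2}{\log L},$$
as one sees by distinguishing $y\le2\log L$ and $y>2\log L$.
\end{proof}

Chernoff's inequality gives
\begin{equation}\label{eq:chernoff}
\P\big(W_\delta>G(\delta)+\Lambda_\delta(h)\big)\le e^{-h}.
\end{equation}
The next lemma is a uniform converse.

\begin{lem}\label{lem:ld}
For $\eta\in(0,1/2)$ there is $h_0$ such that, for small $\eps$, all $\delta\in[\eps,1]$ and all $h\in[h_0,sL]$,
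$$\P\Big(W_\delta\ge(1-2\eta)\big(G(\delta)+\Lambda_\delta(h)\big)-CL^{3/2}\Big)\ge4e^{-h}.$$
\end{lem}

\begin{proof}
Let $M=KL$, $w=w_\delta\mathbf 1_{\{w_\delta\le M\}}$ and $\psi(y)=ye^y-e^y+1$. Let $\theta$ be the largest number in $(0,\sqrt h/M]$ for which $h':=\int\psi(\theta w)\dd\nu\le h$. Put $\mu=\int we^{\theta w}\dd\nu$, so that $\int(e^{\theta w}-1)\dd\nu=\theta\mu-h'$. Either $h'=h$ or $\theta=\sqrt h/M$. Also $\theta\le\theta_0$ for small $\eps$. By Lemma~\ref{lem:Lambda}(b),
\begin{equation}\label{eq:mu}
G(\delta)+\Lambda_\delta(h)\le\frac{h+\theta\mu-h'}\theta+1\le\mu+M\sqrt h+1.
\end{equation}

Let $W=\sum_{t\le1-\eta}w(\Delta X(t))\le W_\delta$, and define $\P'$ by
$$\frac{\mathrm d\P'}{\mathrm d\P}=\frac{e^{\theta W}}{\E e^{\theta W}}=\exp\Big((1-\eta)h'+\theta\big(W-(1-\eta)\mu\big)\Big).$$
Under $\P'$, the variable $W$ has mean $(1-\eta)\mu$ and variance $v\le\int w^2e^{\theta w}\dd\nu\le M\mu$. The elementary inequality
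\begin{equation}\label{eq:elem}
(y-2)e^y+y+2>0\qquad(y>0)
\end{equation}
shows that $y^2e^y\le(2+y)\psi(y)$. Hence $\theta^2v\le(2+\sqrt h)h$.

The event $\{|W-(1-\eta)\mu|\le2\sqrt v\}$ has $\P'$-probability at least $3/4$. Its $\P$-probability is therefore at least
$$\tfrac34\exp\Big(-(1-\eta)h-2\sqrt{(2+\sqrt h)h}\Big),$$
which exceeds $4e^{-h}$ for $h\ge h_0(\eta)$. On this event,
$$W_\delta\ge(1-\eta)\mu-2\sqrt{M\mu}\ge(1-2\eta)\mu-M/\eta .$$
Combine this with \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eta>0$, and then a large integer $k_0\ge1/\eta$. By Lemma~\ref{lem:Lambda}(c), $L^{3/2}=o(\Psi(\eps))$. Together with \eqref{eq:F} and Theorem~\ref{thm:G}, the same lemma shows that for small $\eps$
\begin{equation}\label{eq:far}
n_\delta+|R(\delta)-G(\delta)|\le C\eta\Psi(\eps)\qquad\text{for all }\delta\in[e^{k_0}\eps,1].
\end{equation}
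Thus Proposition~\ref{prop:cost} is accurate enough at all these scales. For the remaining scales we use Theorem~\ref{thm:shannon}.

\smallskip\noindent{\it Step 1: upper bound.}
Let $\delta_k=e^k\eps$. We have $\Lambda_\delta((1+\eta)h)\le(1+\eta)\Lambda_\delta(h)$. Hence, with $r=(1+C\eta)\Psi(\eps)$, the estimates \eqref{eq:B}, \eqref{eq:chernoff} and \eqref{eq:far} give
$$\P(\ell_{\delta_k}>r)\le2e^{-(1+\eta)sk}\qquad\text{for }k_0\le k\le L.$$

Let $\CC_0$ be the set of centres of an optimal covering with radius $(1-3\eta)^{1/s}\eps$ and probability $1-\eta e^{-sk_0}$. After enlarging $C$, we have $\log\#\CC_0\le r$ for small $\eps$. For infinite activity this follows from Theorem~\ref{thm:shannon}(a) and Lemma~\ref{lem:reg}. For finite activity, Proposition~\ref{prop:cost}(a) and Markov's inequality give $\log\#\CC_0=O(L)$.

Let $\CC$ consist of $\CC_0$, the zero function, and all codewords of length at most $r$ of the codes $\pi_1$ and $\pi_{\delta_k}$, $k_0\le k\le L$. Then $\log\#\CC\le r+\log(L+3)$. Since $\delta_{\lfloor L\rfloor+1}>1$,
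$$
\E\dist(X,\CC)^s\le(1-3\eta)\eps^s+\eta\eps^s+2\sum_{k\ge k_0}\delta_{k+1}^se^{-(1+\eta)sk}+\E[\|X\|^s;\ell_1>r].
$$
The third term is at most $\eta\eps^s$ if $k_0$ is large. By $(*)$ and \eqref{eq:w}, $\ell_1$ has an exponential moment. As $r/L\to\infty$, the probability $\P(\ell_1>r)$ decays faster than any power of $\eps$. Moreover, $(*)$ implies $\E\|X\|^q<\infty$ (\cite{Sato}, Theorems~25.3 and~25.18). By H\"older's inequality the last term is $o(\eps^s)$. Thus $R^{(q)}(\eps,s)\lesssim(1+C\eta)\Psi(\eps)$.

\smallskip\noindent{\it Step 2: lower bound for $\delta\ge e^{k_0}\eps$.}
Now let $r=R^{(q)}(\eps,s)$, and choose $\CC$ with $\log\#\CC=r$ and $\E\dist(X,\CC)^s\le\eps^s$. Let $\delta\in[e^{k_0}\eps,1]$ and $h=s\log(\delta/\eps)$. We may assume $sk_0\ge h_0$. Each of the events
\begin{gather*}
\{\dist(X,\CC)>\delta\},\qquad\{B_\delta>C(n_\delta+h)\},\\
\{\dist(X,\CC)\le\delta,\ W_\delta-B_\delta>r+Cn_\delta+h\}
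\end{gather*}
has probability at most $e^{-h}$. For the first this is Markov's inequality, and for the second it is \eqref{eq:B}. For the third, apply Proposition~\ref{prop:cost}(b) to each $f\in\CC$ and sum. Consequently,
$$\P\big(W_\delta>r+C(n_\delta+h)\big)\le3e^{-h}.$$
Comparing this with Lemma~\ref{lem:ld} and using \eqref{eq:far}, we obtain
\begin{equation}\label{eq:lower}
r\ge R(\delta)+\Lambda_\delta(s\log(\delta/\eps))-C\eta\Psi(\eps).
\end{equation}

\smallskip\noindent{\it Step 3: lower bound for $\eps\le\delta<e^{k_0}\eps$.}
By Lemma~\ref{lem:Lambda}(a) and (c), uniformly in such $\delta$,
$$R(\delta)+\Lambda_\delta(s\log(\delta/\eps))\le R(\eps)+o(\Psi(\eps)).$$
For finite activity, $R(\eps)=O(L)=o(\Psi(\eps))$. For infinite activity, Markov's inequality, Theorem~\ref{thm:shannon}(a) and Lemma~\ref{lem:reg} give
$$r\ge\log\NN\big((1+\eta)\eps,\,1-(1+\eta)^{-s}\big)\ge(1-C\eta)R(\eps)$$
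for small $\eps$. So \eqref{eq:lower} holds for all $\delta\in[\eps,1]$. Take the supremum over $\delta$, and let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\section{Evaluation of the rates}\label{sec:eval}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We have $\frac L2F_1(\sqrt\eps)\le F(\eps)\le F(1)+LF_1(\eps)$. Put $f(L):=R(e^{-L})$. By Lemma~\ref{lem:reg}, the conditions in (a) and (b) are equivalent to $f(L)/L^2\to\infty$ and to $\liminf f(L)/L^2>0$, respectively. They are sufficient, because Lemma~\ref{lem:Lambda}(a) gives
$$R(\eps)\le\Psi(\eps)\le R(\eps)+C\big(L\sqrt{F(\eps)}+L^2\big).$$

For necessity, assume $\Psi=O(R)$. Then $f(L)\ge cL^2/\log L$ by Lemma~\ref{lem:Lambda}(c). Fix $A>0$, and suppose that $f(L)\le AL^2$ for some $L$ that is large in terms of $A$. Let $u\in[L/2,3L/4]$ and $\delta=e^{-u}$. Then \eqref{eq:F} gives $n_\delta\le CAL$, and so $G(\delta)\ge f(u)/2$ by Theorem~\ref{thm:G}. The Cauchy--Schwarz inequality gives $\int w_\delta^2\dd\nu\ge G(\delta)^2/n_\delta$. Since $e^y-1-y\ge y^2/2$, it follows that $\Lambda_\delta(h)\ge G(\delta)\sqrt{2h/n_\delta}$. Hence, with $c$ independent of $A$,
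\begin{equation}\label{eq:growth}
\Psi(e^{-u-v})\ge f(u)\Big(1+c\sqrt{\frac v{AL}}\Big)\qquad\text{for all }v>0.
\end{equation}

We claim that $f(L)\ge8f(L/2)$. In case (b) this holds if $A$ is small enough: take $u=v=L/2$ and use $\Psi=O(R)$. In case (a), where $\Psi\sim R$, it holds for every $A$. Indeed, fix a large integer $k$ and apply \eqref{eq:growth} $k$ times with $v=L/(4k)$. For large $L$ this gives
$$f(L)\ge f(3L/4)\ge\frac12\Big(1+\frac c{\sqrt{4kA}}\Big)^kf(L/2)\ge8f(L/2).$$

Thus there is $L_*$, with $f(L_*/2)>0$, such that
$$L\ge L_*\ \text{ and }\ \frac{f(L)}{L^2}\le A\qquad\Longrightarrow\qquad\frac{f(L/2)}{(L/2)^2}\le\frac12\,\frac{f(L)}{L^2}.$$
If $f(L)\le AL^2$ held for arbitrarily large $L$, iteration would produce points of $[L_*/2,L_*)$ at which $f$ is arbitrarily small. This is impossible, since $f$ is non-decreasing. So $\liminf f(L)/L^2\ge A$, for some $A>0$ in case (b) and for all $A$ in case (a).
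\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $a_m=a(1/m)$ and
$$Y_m(t):=\big(X(t/m)-t\,b(1/m)\big)/a_m .$$
These are L\'evy processes with $Y_m(1)\to S(1)$ in law. Hence $F_{1,Y_m}(1)=F_1(a_m)/m$ is bounded, and the processes can be coupled so that $\|Y_m-S\|\to0$ in probability (\cite{Kal}, Theorems~15.14 and~15.17).

Let $\Phi$ be regularly varying at zero with index $-\alpha$ and $\Phi(a(t))\sim1/t$. As $a_{m+1}\sim a_m$, we have $F_1=O(\Phi)$. Karamata's theorem \cite{BGT} then gives $F=O(\Phi)$. So $F_{Y_m}(1)$ is bounded. It follows that $F_{Y_m}(\delta)\le C\delta^{-2}$ and $\omega_{Y_m}(\delta)\le C\log(1/\delta)$ for $\delta\le1/2$, uniformly in $m$.

Fix a small $u>0$ and let $\delta=u^3$. Apply Lemma~\ref{lem:stab} to $Y_m$ and $S$ in both directions. Then apply Lemma~\ref{lem:block} to $Y_m(m\,\cdot)$, which equals $X/a_m$ up to a drift. We obtain
\begin{align*}
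\limsup_{m\to\infty}\tfrac1mR((u+2\delta)a_m)&\le R_S(u)+C\log(1/u),\\
\liminf_{m\to\infty}\tfrac1mR((u-2\delta)a_m)&\ge R_S(u)-C\log(1/u).
\end{align*}
Let $\underline k\le\overline k$ be the lower and upper limits of $R(\eps)/\Phi(\eps)$. Since $R$ is monotone, they can be computed along $\eps=va_m$ for any $v>0$, and $\Phi(va_m)\sim v^{-\alpha}m$. Therefore
$$\overline k\,(u+2u^3)^{-\alpha}-C\log(1/u)\le R_S(u)\le\underline k\,(u-2u^3)^{-\alpha}+C\log(1/u).$$
In particular, $\overline k<\infty$. Multiplying by $u^\alpha$ and letting $u\to0$ shows that $\underline k=\overline k=:\kappa^\alpha$. The display then gives $R_S(u)=(\kappa/u)^\alpha+O(\log(1/u))$. So $\kappa$ is determined by $S$, and $\kappa>0$ by Lemma~\ref{lem:reg}. Since $X=S$ is an admissible choice, this proves the first assertion.

We have also shown that $R\sim\kappa^\alpha\Phi$. Thus $R$ is regularly varying and $F(\eps)/L^2\to\infty$. By Theorems~\ref{thm:shannon} and~\ref{thm:crit}, all the rates in question are equivalent to $\kappa^\alpha\Phi(\eps)$. Inverting this relation completes the proof.
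\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let $\beta=p+d$ and $\delta=\eps^l$, where $l\in[0,1]$. All estimates below are uniform in $l$. The assumptions give $n_\delta=O(L)$, so $R(\delta)=G(\delta)+O(L)$ by Theorem~\ref{thm:G}.

\smallskip\noindent{\it Step 1.}
Let $\chi(v)=v$, or $\chi(v)=e^{\tau v}-1$ with $\tau>0$. We claim that
\begin{equation}\label{eq:limit}
\frac1L\int\chi\Big(\frac{w_\delta}{\beta L}\Big)\dd\nu\to\lambda\int_0^l\chi(v)\dd v .
\end{equation}
With $\tilde w(x)=\beta\log_+(|x|/\delta)$ in place of $w_\delta$, this follows by integration by parts from $\nu\{\eps^y<|x|\le1\}/L\to\lambda y$, which holds uniformly in $y\in[0,1]$. The set $\{|x|>1\}$ is negligible by $(*)$.

It remains to compare $w_\delta$ and $\tilde w$. Both vanish on the label zero. On $A=\{|x|\le1/3,\ [x]_\delta\ne0\}$ we have $\nu_\delta(z)\le C|z|^{-d}$, and hence $w_\delta-\tilde w\ge-C$. On the other hand,
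$$\int_Ae^{w_\delta-\tilde w}\dd\nu\le Cn_\delta\sum_{0<|z|\le1/\delta}|z|^{-d}=O(L^2).$$
Thus $|w_\delta-\tilde w|\le\sqrt L$ outside a set $E$ with $\nu(E)=O(1)$. As the non-zero labels have mass $O(L)$, the two integrals over the complement of $E$ differ by $O(\sqrt L)$; here we include $\{|x|>1/3\}$ in $E$. By \eqref{eq:w} and $(*)$, the integrals of $\chi(w_\delta/(\beta L))^2$ and $\chi(\tilde w/(\beta L))^2$ are $O(L)$. So, by the Cauchy--Schwarz inequality, $E$ contributes $O(\sqrt L)$ as well. This proves \eqref{eq:limit}.

In particular, $G(\eps)\sim\beta\lambda L^2/2$ and $F_1=o(F)$. Theorem~\ref{thm:G} now gives the formula for $D^{(e)}$.

\smallskip\noindent{\it Step 2.}
Substituting $\theta=\tau/(\beta L)$, we find
$$\frac{\Psi(\eps)}{\beta L^2}=\sup_{0\le l\le1}\ \inf_{\tau>0}g_\eps(l,\tau)+o(1),$$
where $g_\eps(l,\tau)=\tau^{-1}\big(s(1-l)+L^{-1}\int(e^{\theta w_\delta}-1)\dd\nu\big)$. By \eqref{eq:limit},
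$$g_\eps(l,\tau)\to g(l,\tau):=\frac{s(1-l)}\tau+\lambda\,\frac{e^{\tau l}-1-\tau l}{\tau^2}.$$
The convergence is uniform in $l$ and, by monotonicity of the integral, locally uniform in $\tau$.

Let $y=\log(1+s/\lambda)$ and $Q=(\lambda+s)y-s>0$. Then
$$g(l,y/l)=\frac{sl}y-\frac{Ql^2}{y^2}\le\frac{s^2}{4Q},$$
with equality at $l_*=sy/(2Q)$. Fix a small $\eta>0$. We use $\tau=y/l$ for $l\ge\eta$. For $l<\eta$ we use $\tau=y/\eta$, where $g=O(\eta)$. This shows that $\limsup\Psi(\eps)/(\beta L^2)\le s^2/(4Q)$.

For the converse, note that $l_*<1$ by \eqref{eq:elem}. The function $g(l_*,\cdot)$ is strictly convex. Its derivative at $\tau=y/l_*$ equals $\tau^{-2}(2l_*Q/y-s)=0$, so its minimum is $s^2/(4Q)$. The functions $g_\eps(l_*,\cdot)$ are convex as well, and therefore their infima converge to this minimum.

By Theorem~\ref{thm:main}, $R^{(q)}(\eps,s)\sim\beta s^2L^2/(4Q)$. This is the asserted formula for $D^{(q)}$.
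\end{proof}

\end{document}
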